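\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,mathabx}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\opV}{\operatorname{Op}_{\mathfrak V}}
\newcommand{\SV}{\mathsf S_{\mathfrak V}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\aw}{\operatorname{aw}}
\newcommand{\repart}{\operatorname{Re}}
\newcommand{\impart}{\operatorname{Im}}
\newcommand{\fka}{\mathfrak a}
\newcommand{\mascS}{\mathscr S}
\newcommand{\mascP}{\mathscr P}
\newcommand{\mascH}{\mathscr H}
\newcommand{\ASh}[1]{\wideparen{\mathcal A}_{\Sh,\rho}^{(#1)}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
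\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Wick symbols of Shubin operators]
{Wick symbols of Shubin operators, the Weierstrass transform,
and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Teofanov, Toft and Wahlberg
which characterizes Shubin operators by estimates on their Wick
symbols. Up to a linear change of variables, the Wick symbol is the
Weierstrass transform of the Weyl symbol. One implication is then an
integration by parts, and the other follows from Cauchy's inequalities
and the mean value property. As applications we recover the expansion
in anti-Wick operators, the sharp G{\aa}rding inequality and the
transfer of hypoellipticity from one Taylor expansion of the heat flow.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

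This paper concerns the Bargmann images of pseudo-differential
operators of Shubin type. The Bargmann transform turns a Weyl operator
$\op^w(\fka)$ on $\rr d$ into a Wick operator
$$
\opV(a)F(z)=\pi^{-d}\int_{\cc d}a(z,w)F(w)e^{(z-w,w)}\,d\lambda(w)
$$
on $\cc d$, where $a(z,w)$ is entire in $(z,\overline w)$. (The
notation is explained in Section \ref{sec:prel}.) Teofanov, Toft and
Wahlberg proved in \cite{TTW} that $\fka$ belongs to the Shubin class
$\Sh_\rho^{(\omega)}(\rr{2d})$ exactly when
$$
|\partial_z^\alpha\overline\partial_w^\beta a(z,w)|
\lesssim e^{\frac12|z-w|^2}\omega(\sqrt2\,\overline z)
\eabs{z+w}^{-\rho|\alpha+\beta|}\eabs{z-w}^{-N}
$$
for all $\alpha$, $\beta$ and $N$. Their treatment of composition,
lower bounds and hypoellipticity rests on this theorem.

The proof in \cite{TTW} first characterizes the Shubin classes by
derivatives of a short-time Fourier transform, following \cite{CSW}.
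This uses the reproducing formula for that transform, with two separate
arguments for the converse implications. The Wick symbol is then reached
through the Schwartz kernel, by a lemma from \cite{CSW} which relates
the transform of the kernel to that of the symbol. The characterizations
by Gabor matrices in \cite{GrRz,BaCo,PiPr} are also based on short-time
Fourier analysis.

We use complex analysis in place of the reproducing formula, and we
bypass the Schwartz kernel. One Gaussian integral shows that $a$ is, in
suitable linear coordinates, the entire function
$$
F(\zeta)=\pi^{-d}\int_{\rr{2d}}\fka(t)e^{-(t-\zeta)^2}\,dt,
\qquad \zeta\in\cc{2d}.
$$
Since $\fka\mapsto F$ commutes with derivatives, only the case $\rho=0$
has to be proved. The estimates for $F$ follow by the usual integration
by parts, as in \cite{TTW}. For the converse we \emph{define} a symbol by
\begin{equation}\label{eq:introinv}
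X\mapsto\pi^{-d}\int_{\rr{2d}}F(X+iY)e^{-|Y|^2}\,dY .
\end{equation}
Cauchy's inequalities bound its derivatives, and the mean value
property shows that its transform is $F$. This one argument gives the
converse implications, the surjectivity onto the class of Wick symbols,
and the inversion formula. It needs neither smoothness of $\omega$ nor
the restriction $\rho\le1$.

The two integrals are not new. That Wick symbols are Gaussian means of
Weyl symbols is classical (see \cite{Be,Fo}). The inversion
\eqref{eq:introinv} of the heat operator is discussed by Hall \cite{Ha},
together with the principle that smoothness is reflected in polynomial
gains in the imaginary directions. Amour and Nourrigat \cite{AmNo}
use it to obtain bounded continuous Weyl symbols, and justify it by a
change of contour and Fourier inversion. Amour, Lascar and Nourrigat
use the mean value formula to identify a Wick symbol in
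\cite[Section 5]{ALN1}, and invert the heat operator under an integrable
off-diagonal bound in \cite[Theorem 2.4]{ALN2}. Our contribution is the
observation that these ideas, combined with Cauchy's inequalities on
polydiscs of radius $\eabs Y^{-1}$, prove the full theorem on Shubin
classes in a few lines.

Section \ref{sec:prel} fixes the notation, and Section \ref{sec:main}
contains the theorem and its proof. In Section \ref{sec:appl} we derive
the results of \cite{TTW} on anti-Wick expansions, lower bounds and
hypoellipticity for Shubin symbols. We do not treat the operators of
infinite order which are also studied there.

\section{Preliminaries}\label{sec:prel}

In this section we collect the definitions of the symbol classes, the
Bargmann transform and the Wick symbol.

\subsection{Weights and Shubin classes}

Put $\eabs X=(1+|X|^2)^{1/2}$. Let $\mascP(\rr n)$ be the set of positive
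measurable functions $\omega$ on $\rr n$ such that, for some $r\ge0$,
\begin{equation}\label{eq:moderate}
\omega(X+t)\lesssim\omega(X)\eabs t^r,\qquad X,t\in\rr n .
\end{equation}
The constants implicit in $\lesssim$ may depend on multi-indices and
exponents, but never on the variables. The set $\mascP(\rr n)$ is closed
under products and contains all real powers of $\eabs\cdo$.

For $\rho\ge0$ and $\omega\in\mascP(\rr n)$, the Shubin class
$\Sh_\rho^{(\omega)}(\rr n)$ consists of all $f\in C^\infty(\rr n)$ with
$$
|\partial^\gamma f(X)|\lesssim\omega(X)\eabs X^{-\rho|\gamma|},
\qquad\gamma\in\nn n .
$$
It is contained in $\mascS'(\rr n)$. Directly from the definition,
\begin{equation}\label{eq:reduction}
f\in\Sh_\rho^{(\omega)}
\quad\Leftrightarrow\quad
\partial^\gamma f\in\Sh_0^{(\omega\eabs\cdo^{-\rho|\gamma|})}
\ \text{ for every }\gamma .
\end{equation}
Functions on $\rr{2d}$ are evaluated at points of $\cc d$ through the
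identification of $x+i\xi$ with $(x,\xi)$.

\subsection{Entire functions and the Bargmann transform}

For $z,w\in\cc n$ we write $\scal zw=\sum_jz_jw_j$, $z^2=\scal zz$ and
$(z,w)=\scal z{\overline w}$. The bilinear duality between $\mascS'$ and
$\mascS$ is also denoted by $\scal\cdo\cdo$. Let $d\lambda$ be the
Lebesgue measure and $d\mu(u)=\pi^{-n}e^{-|u|^2}d\lambda(u)$ on $\cc n$.
An entire function $F$ has the mean value property
\begin{equation}\label{eq:mean}
F(\zeta)=\int_{\cc n}F(\zeta+u)\,d\mu(u)
\end{equation}
whenever the integral converges absolutely. To see this, replace $u$ by
$e^{i\theta}u$ and average over $\theta$. Applied to $F(u)e^{-(u,\zeta)}$,
it gives the reproducing formula
$F(\zeta)=\int F(u)e^{(\zeta,u)}\,d\mu(u)$ under the same proviso.

The Bargmann transform of $f\in\mascS'(\rr d)$ is
$$
\mathfrak Vf(z)=\scal f{\mathfrak A_z},\qquad
\mathfrak A_z(y)=\pi^{-\frac d4}
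e^{-\frac12(z^2+|y|^2)+\sqrt2\scal zy},\qquad z\in\cc d .
$$
By \cite{B1,B2} it is unitary from $L^2(\rr d)$ to the space $A^2$ of
entire functions in $L^2(d\mu)$. It maps $\mascS(\rr d)$ onto the space
$\mathcal A_{\mascS}$ of entire $F$ with
$|F(z)|\lesssim e^{\frac12|z|^2}\eabs z^{-N}$ for all $N$, and
\begin{equation}\label{eq:parseval}
\scal hf=\int_{\cc d}\mathfrak Vh(\overline w)\,\mathfrak Vf(w)\,d\mu(w),
\qquad h\in\mascS'(\rr d),\ f\in\mascS(\rr d).
\end{equation}

\subsection{Weyl operators and Wick symbols}

The Weyl operator with symbol $\fka\in\mascS'(\rr{2d})$ is given, for
$f,g\in\mascS(\rr d)$, by
\begin{equation}\label{eq:weyl}
\begin{gathered}
\scal{\op^w(\fka)f}g=\scal\fka{\Psi_{f,g}},\\
\Psi_{f,g}(x,\xi)=(2\pi)^{-d}\int_{\rr d}
g(x+\tfrac t2)f(x-\tfrac t2)e^{i\scal t\xi}\,dt .
\end{gathered}
\end{equation}
Let $\wideparen A(\cc{2d})$ be the set of functions $a(z,w)$ which are
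entire in $(z,\overline w)$.

\begin{defn}\label{def:wick}
The \emph{Bargmann kernel} and the \emph{Wick symbol} of $\op^w(\fka)$ are
the elements of $\wideparen A(\cc{2d})$ given by
$$
K_{\mathfrak V,\fka}(z,w)
=\scal{\op^w(\fka)\mathfrak A_{\overline w}}{\mathfrak A_z}
\quad\text{and}\quad
\SV\fka(z,w)=e^{-(z,w)}K_{\mathfrak V,\fka}(z,w).
$$
\end{defn}

These are the objects considered in \cite{TTW}. Indeed,
\eqref{eq:parseval} with $h={}^t\!\op^w(\fka)\mathfrak A_z$ says that
$\mathfrak V\circ\op^w(\fka)=\opV(\SV\fka)\circ\mathfrak V$ on
$\mascS(\rr d)$. A symbol $a\in\wideparen A(\cc{2d})$ is determined by its
operator, since $\opV(a)$ maps $e^{(\cdo,w)}$ to $a(\cdo,w)e^{(\cdo,w)}$
by the reproducing formula. The proofs in the next section use only
Definition \ref{def:wick}, and none of the facts quoted from \cite{B1,B2}.

\section{Characterization of Shubin operators by their Wick symbols}
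\label{sec:main}

In this section we prove the main result. It involves the following
estimates, where $z,w\in\cc d$:
\begin{align}
\big|(\partial_z+\overline\partial_w)^\alpha
(\partial_z-\overline\partial_w)^\beta&a(z,w)\big|\notag\\
&\lesssim e^{\frac12|z-w|^2}\omega(\sqrt2\,\overline z)
\eabs{z+w}^{-\rho|\alpha+\beta|}\eabs{z-w}^{-N},\label{eq:est1}\\[1ex]
|\partial_z^\alpha\overline\partial_w^\beta a(z,w)|
&\lesssim e^{\frac12|z-w|^2}\omega(\sqrt2\,\overline z)
\eabs{z+w}^{-\rho|\alpha+\beta|}\eabs{z-w}^{-N},\label{eq:est2}\\[1ex]
|a(z,w)|
&\lesssim e^{\frac12|z-w|^2}\omega(\sqrt2\,\overline z)
\eabs{z-w}^{-N},\label{eq:est3}\\[1ex]
|K_{\mathfrak V,\fka}(z,w)|
&\lesssim e^{\frac12(|z|^2+|w|^2)}\omega(\sqrt2\,\overline z)
\eabs{z-w}^{-N}.\label{eq:est4}
\end{align}

\begin{thm}\label{thm:main}
Let $\rho\ge0$, $\omega\in\mascP(\rr{2d})$, $\fka\in\mascS'(\rr{2d})$ and
$a=\SV\fka$. Then {\rm(1)--(3)} are equivalent, and
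{\rm(1)$'$--(3)$'$} are equivalent:
\begin{enumerate}
\item[(1)] $\fka\in\Sh_\rho^{(\omega)}(\rr{2d})$;
\item[(2)] \eqref{eq:est1} holds for all $\alpha,\beta\in\nn d$ and $N\ge0$;
\item[(3)] \eqref{eq:est2} holds for all $\alpha,\beta\in\nn d$ and $N\ge0$;
\smallskip
\item[(1)$'$] $\fka\in\Sh_0^{(\omega)}(\rr{2d})$;
\item[(2)$'$] \eqref{eq:est3} holds for all $N\ge0$;
\item[(3)$'$] \eqref{eq:est4} holds for all $N\ge0$.
\end{enumerate}
\end{thm}

We prepare the proof with two propositions on the Weierstrass transform
$$
Wf(\zeta)=\pi^{-\frac n2}\scal f{e^{-(\cdo-\zeta)^2}},
\qquad f\in\mascS'(\rr n),\ \zeta\in\cc n .
$$
The function $Wf$ is entire and $\partial^\gamma Wf=W\partial^\gamma f$.
Moreover $W$ is injective on $\mascS'(\rr n)$, because the restriction of
$Wf$ to $\rr n$ has Fourier transform $e^{-|\cdo|^2/4}\widehat f$.

\begin{prop}\label{prop:formula}
If $\fka\in\mascS'(\rr{2d})$, then
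\begin{equation}\label{eq:formula}
\SV\fka(z,w)=W\fka(p,q),\qquad
p=\frac{z+\overline w}{\sqrt2},\quad q=\frac{i(z-\overline w)}{\sqrt2}.
\end{equation}
\end{prop}

\begin{proof}
Since $p^2=\frac12(z^2+\overline w^2)+(z,w)$, we have
$$
\mathfrak A_z(x+\tfrac t2)\,\mathfrak A_{\overline w}(x-\tfrac t2)
=\pi^{-\frac d2}e^{(z,w)}e^{-(x-p)^2}e^{-\frac14|t|^2-i\scal tq}.
$$
Insert this in \eqref{eq:weyl}. As
$\int e^{-\frac14|t|^2+i\scal t{\xi-q}}\,dt=(4\pi)^{d/2}e^{-(\xi-q)^2}$,
we get
$$
\Psi_{\mathfrak A_{\overline w},\mathfrak A_z}(x,\xi)
=\pi^{-d}e^{(z,w)}e^{-(x-p)^2-(\xi-q)^2},
$$
and pairing with $\fka$ gives \eqref{eq:formula}.
\end{proof}

For $\omega\in\mascP(\rr n)$, let $\mascH_\omega$ be the set of entire
functions $F$ on $\cc n$ such that, for every $N\ge0$,
\begin{equation}\label{eq:H}
|F(X+iY)|\lesssim e^{|Y|^2}\omega(X)\eabs Y^{-N},\qquad X,Y\in\rr n .
\end{equation}

\begin{prop}\label{prop:range}
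Let $\omega\in\mascP(\rr n)$. Then $W$ maps $\Sh_0^{(\omega)}(\rr n)$ onto
$\mascH_\omega$, and the preimage of $F\in\mascH_\omega$ is
\begin{equation}\label{eq:inverse}
f(X)=\pi^{-\frac n2}\int_{\rr n}F(X+iY)e^{-|Y|^2}\,dY .
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\Sh_0^{(\omega)}$. Then
\begin{equation}\label{eq:forward}
e^{-|Y|^2}Wf(X+iY)=\pi^{-\frac n2}\int_{\rr n}
f(X+t)e^{-|t|^2}e^{2i\scal tY}\,dt .
\end{equation}
By \eqref{eq:moderate}, each derivative of $t\mapsto f(X+t)e^{-|t|^2}$ has
$L^1$ norm $\lesssim\omega(X)$. Integrating by parts with $(1-\Delta_t)^k$,
we bound \eqref{eq:forward} by a constant times
$\omega(X)(1+4|Y|^2)^{-k}$. Hence $Wf\in\mascH_\omega$.

Conversely let $F\in\mascH_\omega$. If $X'+iY'$ lies in the closed polydisc
with center $X+iY$ and radius $\eabs Y^{-1}$, then
$$
|Y'|^2\le|Y|^2+2\sqrt n+n,\qquad
\omega(X')\lesssim\omega(X),\qquad \eabs{Y'}\gtrsim\eabs Y .
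$$
Cauchy's inequalities therefore give, for every $N$,
$$
|\partial^\gamma F(X+iY)|\lesssim e^{|Y|^2}\omega(X)\eabs Y^{|\gamma|-N}.
$$
So we may differentiate \eqref{eq:inverse} under the integral sign, and
the function $f$ which it defines belongs to $\Sh_0^{(\omega)}$. For real
$X$, Fubini's theorem and \eqref{eq:mean} give
$$
Wf(X)=\pi^{-n}\iint_{\rr{2n}}F(X+t+iY)e^{-|t|^2-|Y|^2}\,dY\,dt=F(X),
$$
the integrand being $\lesssim\omega(X+t)e^{-|t|^2}\eabs Y^{-n-1}$. Since
$Wf$ and $F$ are entire, $Wf=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{eq:formula} we have $(p,q)=X+iY$, where
$$
X=\tfrac1{\sqrt2}\big(\repart(z+w),-\impart(z+w)\big),\qquad
Y=\tfrac1{\sqrt2}\big(\impart(z-w),\repart(z-w)\big).
$$
This is a bijective change of variables, with
$$
|z+w|=\sqrt2\,|X|,\qquad |z-w|=\sqrt2\,|Y|,\qquad
|\sqrt2\,\overline z-X|=|Y| .
$$
By \eqref{eq:moderate}, replacing $\omega(\sqrt2\,\overline z)$ by
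$\omega(X)$, or conversely, only shifts $N$ by $r$. Thus (2)$'$ says that
$W\fka\in\mascH_\omega$. This is equivalent to (1)$'$, by Proposition
\ref{prop:range} and the injectivity of $W$. The estimates
\eqref{eq:est3} and \eqref{eq:est4} are identical, since
$|e^{(z,w)}|e^{\frac12|z-w|^2}=e^{\frac12(|z|^2+|w|^2)}$.

The chain rule applied to \eqref{eq:formula} gives
\begin{equation}\label{eq:chain}
(\partial_z+\overline\partial_w)^\alpha
(\partial_z-\overline\partial_w)^\beta\SV\fka
=2^{\frac12|\alpha+\beta|}i^{|\beta|}\,
\SV(\partial_x^\alpha\partial_\xi^\beta\fka).
\end{equation}
Hence (2) says that
$W\partial^\gamma\fka\in\mascH_{\omega\eabs\cdo^{-\rho|\gamma|}}$ for every
$\gamma\in\nn{2d}$. By the case just proved and \eqref{eq:reduction}, this is
equivalent to (1). Finally (2) and (3) are equivalent, because the
operators of a given order in \eqref{eq:est1} and in \eqref{eq:est2} span
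the same vector space.
\end{proof}

Let $\ASh\omega(\cc{2d})$ be the set of $a\in\wideparen A(\cc{2d})$ which
satisfy \eqref{eq:est2} for all $\alpha$, $\beta$ and $N$. On this space and
on $\Sh_\rho^{(\omega)}$ we use the best constants in the defining estimates
as seminorms.

\begin{cor}\label{cor:onto}
Let $\rho\ge0$ and $\omega\in\mascP(\rr{2d})$. The map $\SV$ is a
homeomorphism from $\Sh_\rho^{(\omega)}(\rr{2d})$ onto $\ASh\omega(\cc{2d})$,
and
$$
(\SV^{-1}a)(\sqrt2\,\overline z)=\Big(\frac2\pi\Big)^d
\int_{\cc d}a(z+w,z-w)e^{-2|w|^2}\,d\lambda(w).
$$
\end{cor}

\begin{proof}
Any $a\in\ASh\omega$ can be written as $F(p,q)$ with $F\in\mascH_\omega$.
By Proposition \ref{prop:range}, $a=\SV\fka$ with $\fka$ given by
\eqref{eq:inverse}, which is the stated formula. Theorem \ref{thm:main}
shows that $\fka\in\Sh_\rho^{(\omega)}$. Both $\SV$ and its inverse are
continuous, since each estimate above uses only finitely many seminorms.
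\end{proof}

\section{Anti-Wick expansions, lower bounds and hypoellipticity}
\label{sec:appl}

In this section we deduce three further results of \cite{TTW} from one
lemma on the heat flow. The method is a variant of Shubin's comparison of
Weyl and anti-Wick symbols in \cite[Section 24]{Sh}. Throughout, $\rho>0$,
$\omega\in\mascP(\rr{2d})$ and $\omega_N=\omega\eabs\cdo^{-2\rho N}$.

\subsection{Expansions}

For $f\in\Sh_\rho^{(\omega)}(\rr{2d})$ and $s\ge0$ put
$$
f_s(X)=e^{s\Delta}f(X)=\pi^{-d}\int_{\rr{2d}}f(X+2\sqrt s\,t)e^{-|t|^2}\,dt .
$$
This semigroup commutes with derivatives and satisfies
$\partial_sf_s=\Delta f_s$. By \eqref{eq:moderate}, $f_s$ stays bounded in
$\Sh_\rho^{(\omega)}$ for $s\in[0,\frac12]$, and by \eqref{eq:formula},
\begin{equation}\label{eq:diag}
\SV f(w,w)=f_{1/4}(\sqrt2\,\overline w).
\end{equation}

\begin{lemma}\label{lem:taylor}
If $f\in\Sh_\rho^{(\omega)}(\rr{2d})$, $s,s'\in[0,\frac12]$ and $N\ge1$ is an
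integer, then
$$
f_s-\sum_{k<N}\frac{(s-s')^k}{k!}\Delta^kf_{s'}
\in\Sh_\rho^{(\omega_N)}(\rr{2d}).
$$
\end{lemma}

\begin{proof}
By Taylor's formula in the time variable, the difference equals
$$
\int_{s'}^s\frac{(s-\tau)^{N-1}}{(N-1)!}(\Delta^Nf)_\tau\,d\tau ,
$$
and $(\Delta^Nf)_\tau$ stays bounded in $\Sh_\rho^{(\omega_N)}$.
\end{proof}

For a polynomially bounded measurable function $b$ on $\cc d$, the anti-Wick
operator is
$$
\opV^{\aw}(b)F(z)=\int_{\cc d}b(u)F(u)e^{(z,u)}\,d\mu(u),
\qquad F\in\mathcal A_{\mascS}.
$$
Inserting the reproducing formula for $F(u)$ and using Fubini's theorem, we
get $\opV^{\aw}(b)=\opV(b^{\aw})$, where $b^{\aw}\in\wideparen A(\cc{2d})$ is
given by
$$
b^{\aw}(z,w)=\pi^{-d}\int_{\cc d}b(u)e^{-(z-u,w-u)}\,d\lambda(u).
$$

\begin{thm}\label{thm:expansion}
Let $a\in\ASh\omega(\cc{2d})$, let
$b_\alpha(w)=(\partial_z^\alpha\overline\partial_w^\alpha a)(w,w)$, and let
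$N\ge1$ be an integer. Then for some $c_N\in\ASh{\omega_N}(\cc{2d})$,
$$
\opV(a)=\sum_{|\alpha|<N}\frac{(-1)^{|\alpha|}}{\alpha!}
\opV^{\aw}(b_\alpha)+\opV(c_N).
$$
\end{thm}

\begin{proof}
If $b(w)=g(\sqrt2\,\overline w)$ with $g$ in a Shubin class, then
$$
b^{\aw}(w,w)=g_{1/2}(\sqrt2\,\overline w)=\SV(g_{1/4})(w,w).
$$
Elements of $\wideparen A(\cc{2d})$ are determined by their values on the
diagonal, which is the real subspace in the coordinates $(p,q)$. Hence
$b^{\aw}=\SV(g_{1/4})$.

Write $a=\SV\fka$ by Corollary \ref{cor:onto}. By \eqref{eq:chain},
$\sum_j\partial_{z_j}\overline\partial_{w_j}$ corresponds to $\frac12\Delta$
under $\SV$. The multinomial theorem and \eqref{eq:diag} then give
$$
\sum_{|\alpha|=k}\frac{b_\alpha(w)}{\alpha!}
=\frac{(\Delta^k\fka_{1/4})(\sqrt2\,\overline w)}{2^kk!}.
$$
The asserted identity therefore holds with
$$
c_N=\SV\Big(\fka-\sum_{k<N}\frac{(-1/2)^k}{k!}\Delta^k\fka_{1/2}\Big).
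$$
Now apply Lemma \ref{lem:taylor} with $s=0$, $s'=\frac12$, and Theorem
\ref{thm:main}.
\end{proof}

\subsection{The sharp G{\aa}rding inequality}

\begin{cor}
Let $\omega=\eabs\cdo^{2\rho}$, and let $a\in\ASh\omega(\cc{2d})$ be real and
bounded from below on the diagonal. Then for some $C\ge0$ and all
$F\in\mathcal A_{\mascS}$,
$$
\repart(\opV(a)F,F)_{A^2}\ge-C\|F\|_{A^2}^2
\quad\text{and}\quad
|\impart(\opV(a)F,F)_{A^2}|\le C\|F\|_{A^2}^2 .
$$
\end{cor}

\begin{proof}
Take $N=1$ in Theorem \ref{thm:expansion}, so that $\omega_1=1$. By the
reproducing formula,
$(\opV^{\aw}(b_0)F,F)_{A^2}=\int a(w,w)|F(w)|^2\,d\mu(w)$, which is real and
at least $-C\|F\|_{A^2}^2$. With $G=|F|e^{-|\cdo|^2/2}$, the estimate
\eqref{eq:est3} for $c_1$ and Young's inequality give
$$
|(\opV(c_1)F,F)_{A^2}|\lesssim
\iint\frac{G(z)G(w)}{\eabs{z-w}^{2d+1}}\,d\lambda(z)\,d\lambda(w)
\lesssim\|F\|_{A^2}^2 .\qedhere
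$$
\end{proof}

\subsection{Weak ellipticity and hypoellipticity}

Let $\rho_0\ge0$. For $f\in\Sh_\rho^{(\omega)}(\rr{2d})$ and
$a\in\ASh\omega(\cc{2d})$, consider the estimates
\begin{alignat*}{2}
|f(X)|&\gtrsim\omega(X)\eabs X^{-\rho_0},&\qquad
|\partial^\gamma f(X)|&\lesssim|f(X)|\eabs X^{-\rho|\gamma|},\\
|a(z,z)|&\gtrsim\omega(\sqrt2\,\overline z)\eabs z^{-\rho_0},&\qquad
|(\partial_z^\alpha\overline\partial_w^\beta a)(z,z)|
&\lesssim|a(z,z)|\eabs z^{-\rho|\alpha+\beta|}.
\end{alignat*}
The symbol $f$ or $a$ is \emph{weakly elliptic} of order $\rho_0$ if its
lower bound holds outside some ball. It is \emph{hypoelliptic} of order
$\rho_0$ if both its estimates hold outside some ball, for all multi-indices.

\begin{thm}
Let $\fka\in\Sh_\rho^{(\omega)}(\rr{2d})$ and $\rho_0\ge0$. Then $\fka$ is
hypoelliptic of order $\rho_0$ if and only if $\SV\fka$ is. If
$\rho_0<2\rho$, the same holds for weak ellipticity of order $\rho_0$.
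\end{thm}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:diag}, $\SV\fka$ has either property
exactly when $\fka_{1/4}$ has it. Let $f$ be one of $\fka$ and $\fka_{1/4}$,
and let $g$ be the other. Lemma \ref{lem:taylor} with $N=1$ gives
$|g-f|\lesssim\omega\eabs\cdo^{-2\rho}$, which proves the assertion on weak
ellipticity.

Suppose that $f$ is hypoelliptic, and choose $N$ with
$2\rho(N-1)\ge\rho_0$. Outside a fixed ball, Lemma \ref{lem:taylor} gives
$$
|\partial^\gamma(g-f)|\lesssim\sum_{0<k<N}|\partial^\gamma\Delta^kf|
+\omega\eabs\cdo^{-\rho(2N+|\gamma|)}
\lesssim|f|\eabs\cdo^{-\rho(2+|\gamma|)}.
$$
The case $\gamma=0$ shows that $|g|\asymp|f|$ outside a larger ball. There
the estimates for $f$ carry over to $g$, so $g$ is hypoelliptic of order
$\rho_0$.
\end{proof}

\end{document}
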